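\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sd}{\operatorname{sd}}

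\begin{document}

\title{Deformation spaces of algebras over props}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginot and Yalin identified the Lie algebra of homotopy automorphisms of an algebra over a properad with an explicit deformation complex. This determines the loop space of the functor of deformations up to quasi-isomorphism. We determine the functor itself, for algebras over arbitrary dg props and with no boundedness assumption: it is an explicit union of components of a Maurer--Cartan space.

We then find the exact condition on the underlying complex under which this functor is always a formal moduli problem: the cohomology must have arbitrarily long gaps in positive degrees. The condition remains sufficient over any field. For an individual algebra, we give a nilpotence condition which holds if and only if no component is missing over a large class of bases, including all complete intersections. An example shows that it does not suffice over all bases.
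\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The deformations of a dg algebraic structure over an Artinian base, taken up to quasi-isomorphism, form a space. One would like this space to be the Maurer--Cartan space of a deformation complex, such as the truncated Hochschild complex of an algebra or the Gerstenhaber--Schack complex of a bialgebra. Ginot and Yalin \cite{GY} proved this for algebras over properads after passing to loop spaces. We extend their theorem in three directions:
\begin{itemize}
\item[(1)] from properads to \emph{arbitrary props};
\item[(2)] from the loop space to the \emph{whole deformation space};
\item[(3)] by finding the \emph{optimal} hypothesis on the underlying complex under which the deformation space is the entire Maurer--Cartan space.
\end{itemize}

\subsection{Motivations}

Let $A=(X,\varphi)$ be an algebra over a cofibrant prop $P$, and let $\Def_A(R)$ be its space of deformations over an Artinian cdga $R$. Ginot and Yalin study the derived formal group $\Omega\Def_A$ of homotopy automorphisms of $A$. When $P$ comes from a properad, their main theorem identifies its Lie algebra with a convolution $L_\infty$-algebra $g^{\varphi^+}_{P^+,X}$. They stress that $\Def_A$ is in general only $1$-proximate in the sense of Lurie \cite{Lur1}. So their theorem does not say which Maurer--Cartan elements are deformations of $A$.

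The known results on this question need boundedness. Hinich \cite{Hin} proved that $\Def_A$ is a Maurer--Cartan space when $P$ is an operad and both $P$ and $A$ are non-positively graded. He also gave an unbounded counterexample, and suggested looking for a Lie algebra of ``tame'' derivations in the general case. Lurie \cite[\S5.2]{Lur1} and Efimov--Lunts--Orlov \cite{ELO} treat complexes and dg modules under one-sided boundedness hypotheses. Operadic refinements are developed in \cite{CCN} and, under Hinich's connectivity assumption up to a shift, in \cite{Far}. For properads, Hoffbeck, Leray and Vallette \cite{HLV} construct a simplicial category of $\infty$-morphisms and identify its homotopy category with a localization. We know of no earlier description of the whole deformation space for props, and of no sharp form of Hinich's theorem even for operads.

\subsection{Main results}

The convolution algebra above makes sense for every cellular prop, and we denote it by $\g_A$. A Maurer--Cartan element of $\g_A\otimes\m_R$ consists of a twisted differential on $X\otimes R$ and a compatible $P$-algebra structure. Call it \emph{effective} if the twisted $R$-module is cofibrant. The effective elements span a union of components $\MC^{\rm eff}_\bullet\subset\MC_\bullet$.

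\begin{thm}[See Theorems \ref{T:main} and \ref{T:DK}]
For every cellular dg prop $P$ and every $P$-algebra $A$ there is an equivalence, natural in $R$,
\[
\MC^{\rm eff}_\bullet(\g_A\otimes\m_R)\simeq\Def_A(R).
\]
In particular, $\g_A$ is the Lie algebra of the derived formal group $\Omega\Def_A$.
\end{thm}

We define $\Def_A$ using simplicial families of algebras. It agrees with the classifying presheaf of \cite{GY} when $P$ has non-empty inputs or non-empty outputs. For other props that presheaf can fail to be homotopy invariant (Example \ref{E:strict}), so some change of definition is necessary.

Call a complex $X$ \emph{lacunary} if for every $N$ there is an $a\geq0$ such that $H^i(X)=0$ for $a<i\leq a+N$. Complexes with bounded above cohomology are lacunary. So is a complex whose cohomology sits in the square degrees.

\begin{thm}[See Theorem \ref{T:gap}]\label{T:introgap}
The following conditions on a complex $X$ are equivalent.
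\begin{itemize}
\item[(1)] $X$ is lacunary.
\item[(2)] For every cellular prop $P$ and every $P$-algebra structure $A$ on $X$, the functor $\Def_A$ is the formal moduli problem $\MC_\bullet(\g_A\otimes\m_{(-)})$.
\item[(3)] For some augmented cellular prop, the deformation functor of the trivial structure on $X$ is a formal moduli problem.
\end{itemize}
\end{thm}

There is no condition on the grading of $P$. Over a field of any characteristic, lacunarity still implies that the deformations of an algebra over a prop, understood $\infty$-categorically, form a formal moduli problem (Theorem \ref{T:charp}).

For an individual algebra, one should look at the action of $H^*(\g_A)$ on $H^*(X)$. Consider the following condition.
\begin{itemize}
\item[(N)] For every finite set $S$ of homogeneous classes in $H^{\geq1}(\g_A)$ and every $x\in H^*(X)$, all sufficiently long words in $S$ annihilate $x$.
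\end{itemize}

\begin{thm}[See Theorems \ref{T:nil} and \ref{T:counter}]
Condition {\rm(N)} holds if and only if all Maurer--Cartan elements are effective over the bases with $\m_R^2=0$. In that case they are effective over every base $R$ whose Yoneda algebra $\mathrm{Ext}_R(\K,\K)$ is of type $FP_\infty$, for instance over complete intersections and Koszul algebras.

However, there is an algebra satisfying {\rm(N)} whose deformation functor is not a formal moduli problem.
\end{thm}

\subsection{Methods}

We use the plus construction of Merkulov \cite{Mer}, the brackets of Markl \cite{Mar} and Merkulov--Vallette \cite{MV}, and Hinich's simplicial Deligne groupoid \cite{Hin}. The idea of fibering the moduli space over that of the underlying complexes is due to Rezk \cite{Rez}, and for props to Yalin \cite{Yal2}; it is central in \cite{GY}. We prove the version we need, using endomorphism props of diagrams as in \cite{Fre,Yal1}. The nilpotence criterion rests on Koszul duality and on a ghost lemma in the style of Kelly \cite{Kel}. The base in the counterexample is modelled on the examples of Lemaire \cite{Lem} and Roos \cite{Roo} of loop space homology algebras and Yoneda algebras that are not finitely generated.

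\section*{Notations and conventions}

\begin{itemize}
\item The field $\K$ has characteristic zero, except in \S\ref{S:charp}. Complexes are unbounded and cohomologically graded. The graded dual of $V$ is $V^*$. We use universes to form nerves of large categories.
\item $\Art$ is the category of finite-dimensional, non-positively graded, augmented cdgas $R$ whose augmentation ideal $\m=\m_R$ is nilpotent.
\item $\Omega(K)$ is the cdga of polynomial forms on $K$, and $\Omega_n=\Omega(\Delta^n)$. We put $\MC_n(\g\otimes\m)=\MC(\g\otimes\m\otimes\Omega_n)$.
\item A \emph{formal moduli problem} is a functor $F$ from $\Art$ to simplicial sets which preserves weak equivalences, has $F(\K)\simeq *$, and sends pullbacks of surjections to homotopy pullbacks. By \cite{Lur1,Pri1}, $\g\mapsto\MC_\bullet(\g\otimes\m_{(-)})$ is an equivalence from $L_\infty$-algebras to formal moduli problems. A map of formal moduli problems is an equivalence if it is so on every $\K\oplus\K[i]$, $i\geq 0$. Allowing homologically Artinian cdgas, as in \cite{GY}, gives the same theory \cite[\S1]{Pri2}.
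\item Arity $(k,l)$ means $k$ inputs and $l$ outputs. A prop is \emph{cellular} if it is quasi-free, $P=(\mathcal F(E),\partial)$, with an exhaustive filtration $0=E_0\subset E_1\subset\cdots$ such that $\partial E_{i+1}\subset\mathcal F(E_i)$. Such props are cofibrant in the model category of \cite[Theorem 5.5]{Fre}, and every dg prop has a cellular resolution. \emph{Throughout, $P$ is cellular.} The prop with no generators is $I$.
\item By induction on the filtration, $P$ lifts against any morphism of props which is a surjective quasi-isomorphism in the arities where $E\neq0$.
\item $P$ has \emph{non-empty outputs} (resp.\ \emph{inputs}) if every generator has at least one output (resp.\ input). It is \emph{augmented} if $\partial E$ lies in the ideal generated by $E$. In the latter case every complex has a \emph{trivial} structure, in which $E$ acts by zero.
\item In a dg category, $w$ denotes the homotopy equivalences. A \emph{trivial fibration} is a homotopy equivalence with a graded section, and $f$ denotes the class of these. We use the same words for morphisms of algebras. The nerve is $\cN$.
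\end{itemize}

\section{Deformation complexes and moduli spaces of algebras over props}

\subsection{The plus construction}\label{S:plus}

Let $E^+=E\oplus\K u$, where $u$ has arity $(1,1)$ and degree $1$. Put $u_k=\sum_i1^{\otimes i-1}\otimes u\otimes1^{\otimes k-i}$ and $[u,p]=u_lp-(-1)^{|p|}pu_k$ for $p$ of arity $(k,l)$. Then $[u,-]$ is a derivation with square $[u^2,-]$. Define $P^+=(\mathcal F(E^+),\partial^+)$ by
\[
\partial^+u=-u^2,\qquad\partial^+e=\partial e-[u,e]\quad(e\in E).
\]
We have $(\partial^+)^2u=0$ and $(\partial^+)^2e=-[u,\partial e]+[u^2,e]+[u,\partial e]-[u,[u,e]]=0$.

Let $A=(X,\varphi)$ be a $P$-algebra. Extend $\varphi$ to $\varphi^+:P^+\to\End_X$ by $u\mapsto0$, and set
\[
\g_A=\Hom_\Sigma(E^+,\End_X)[-1]=\End(X)\oplus\Hom_\Sigma(E,\End_X)[-1].
\]
For $\psi_1,\dots,\psi_r\in\g_A[1]$, define $\varphi^+_{\psi_1\dots\psi_r}:\mathcal F(E^+)\to\End_X$ on a decorated graph as follows. Choose $r$ distinct ordered vertices, apply the $\psi_i$ there and $\varphi^+$ at the other vertices, compose, and sum over all choices with Koszul signs. The brackets, in the symmetric convention on $\g_A[1]$, are
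\[
\ell_1(\psi)=d\psi-(-1)^{|\psi|}\varphi^+_\psi\partial^+,\qquad
\ell_r(\psi_1,\dots,\psi_r)=-(-1)^{\sum|\psi_i|}\varphi^+_{\psi_1\dots\psi_r}\partial^+\quad(r\geq2).
\]

Let $\mathfrak n$ be a nilpotent non-unital cdga and $\psi\in(\g_A\otimes\mathfrak n)^1$. Let $\Phi$ be the morphism of graded props extending $\varphi^++\psi$. The $\Phi$-derivation $\kappa=d\Phi-\Phi\partial^+$ restricts on $E^+$ to $\sum_r\ell_r(\psi,\dots,\psi)/r!$. On $E^+$, the identity $d\kappa+\kappa\partial^+=0$ reads
\[
\sum_{r\geq0}\tfrac1{r!}\,\ell_{r+1}(\kappa,\psi,\dots,\psi)=0,
\]
and polarizing it gives the $L_\infty$-relations.

It also follows that a Maurer--Cartan element of $\g_A\otimes\m_R$ is a morphism $\Phi:P^+\to\End_X\otimes R$ lifting $\varphi^+$. Writing $\delta=\Phi(u)$, this is a dg $R$-module
\[
X_\delta=(X\otimes R,\,d+\delta)
\]
together with an $R$-linear $P$-algebra structure reducing to $A$. The projection $\g_A\to\End(X)$ is a strict morphism, so $H^*(\g_A)$ acts on $H^*(X)$. If $P$ is generated by a properad, $\g_A$ is the algebra $g^{\varphi^+}_{P^+,X}$ of \cite{GY}, up to sign conventions.

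\subsection{Twisted modules}

Let $R\in\Art$. Let $\cE_0(R)$ be the dg category of dg $R$-modules of the form $(V\otimes R,D)$, with $V$ a graded vector space. Let $\cE_n(R)$ be the dg category of dg $R\otimes\Omega_n$-modules $(V\otimes R\otimes\Omega_n,D)$ that are isomorphic to a \emph{constant} module $M\otimes\Omega_n$, with $M\in\cE_0(R)$. These dg categories are symmetric monoidal, and strictly functorial in $R$ and $[n]$.

A closed morphism between constant modules is homotopic to its value at a vertex. Hence $\cE_n(R)$ has cones, and homotopy equivalences are detected at any vertex. We write $\overline M$ for the reduction of $M$ modulo $\m$, and call $M\in\cE_0(R)$ \emph{minimal} if $\overline M$ has zero differential.

\begin{lem}\label{L:twisted}
\begin{itemize}
\item[(1)] A dg module $(X\otimes R\otimes\Omega_n,d+\delta)$ with $\delta\equiv0\bmod\m$ is isomorphic to a constant one, by an isomorphism which is the identity modulo $\m$.
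\item[(2)] Every $M\in\cE_0(R)$ is the sum of a minimal and a contractible module. A morphism is a homotopy equivalence if and only if its reduction is a quasi-isomorphism.
\item[(3)] Let $M,M'\in\cE_n(R)$ and $K\subset\Delta^n$. Let $h(K)$ be the complex of maps between the base changes of $M$ and $M'$ to $R\otimes\Omega(K)$, and define $\overline h(K)$ likewise from $\overline M,\overline M{}'$. Then
\[
h(\Delta^n)\to h(K)\qquad\text{and}\qquad h(\Delta^n)\to h(K)\times_{\overline h(K)}\overline h(\Delta^n)
\]
are surjective. They are quasi-isomorphisms if $K$ is contractible.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $\delta_0$ be the value of $\delta$ at the vertex $0$, and let $J$ be the kernel of evaluation $\Omega_n\to\K$ at that vertex. Suppose $\delta\equiv\delta_0\bmod\m^j$. Then $\delta-\delta_0$ gives a cocycle in the acyclic complex $\Hom(X,X\otimes\m^j/\m^{j+1}\otimes J)$. Write it as $[d,\eta]$ and lift $\eta$ to a map $X\to X\otimes\m^j\otimes J$. Conjugation by $1+\eta$ preserves $\delta_0$ and achieves $\delta\equiv\delta_0\bmod\m^{j+1}$. Conclude by induction on $j$.

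(2) Write $\overline M=H\oplus C\oplus dC$, with $H$ the cohomology. By Nakayama's lemma, $C$ and $DC$ freely generate a contractible dg submodule which is a graded direct summand. It is therefore a dg direct summand, and the quotient is minimal. A morphism of minimal modules whose reduction is a quasi-isomorphism is an isomorphism.

(3) We may assume $M=M_0\otimes\Omega_n$ and $M'=M_0'\otimes\Omega_n$, so that $h(K)=\Hom_R(M_0,M_0'\otimes\Omega(K))$. The map $\Omega_n\to\Omega(K)$ is surjective, and its kernel $J$ is contractible if $K$ is. The reduction
\[
\Hom_R(M_0,M_0'\otimes J)\to\Hom(\overline M_0,\overline M{}'_0\otimes J)
\]
is surjective, and both of its terms are acyclic if $J$ is contractible. All the claims follow.
\end{proof}

Graded projective $R$-modules are free. So the cofibrant dg $R$-modules are, up to isomorphism, the K-projective objects of $\cE_0(R)$. This class is closed under homotopy equivalence in $\cE_0(R)$, and within it the homotopy equivalences are the quasi-isomorphisms.

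\subsection{Moduli spaces and their fiber sequence}

Let $\cA_n(R)$ be the category of $P$-algebras in $\cE_n(R)$.

\begin{defn}
Put $\widetilde\cM_P(R)=\diag\cN f\cA_\bullet(R)$. The \emph{moduli space of $P$-algebras} $\cM_P(R)\subset\widetilde\cM_P(R)$ is the union of the components whose underlying modules are cofibrant. The \emph{deformation space} of $A$ is
\[
\Def_A(R)=\hofib_A\big(\cM_P(R)\to\cM_P(\K)\big).
\]
We define $\widetilde\Def_A$ in the same way from $\widetilde\cM_P$.
\end{defn}

The next statement says that $\cM_P(R)$ has the expected homotopy type: it fibers over the moduli space of modules, and the fibers are the spaces of algebra structures. In particular it is invariant under weak equivalences of cellular props. For $M\in\cE_0(R)$, put $P\{M\}=\mathrm{Mor}(P,\End_{M\otimes\Omega_\bullet})$.

\begin{prop}\label{P:Rezk}
The simplicial set $P\{M\}$ is the mapping space from $P$ to $\End_M$. Its natural map to the homotopy fiber of $\widetilde\cM_P(R)\to\widetilde\cM_I(R)$ over $M$ is a weak equivalence.
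\end{prop}

\begin{proof}
Let $M_*=(M_0\to\dots\to M_r)$ be a chain in $f\cE_n(R)$. The kernels are contractible, so the maps split as maps of dg modules. Splittings give decompositions $M_i^{\otimes k}=\bigoplus_{t\geq i}B^k_t$, with $B^k_t$ contractible for $t<r$. The endomorphism prop of the chain consists of triangular matrices:
\[
\End_{M_*}(k,l)=\bigoplus_{t'\leq t}\Hom(B^k_t,B^l_{t'}).
\]
All summands except the one with $t=t'=r$ are acyclic. Hence each restriction $\End_{M_*}\to\End_{M_i}$ is a quasi-isomorphism.

Moreover $\End_{M_*}(k,l)$ is a direct summand of $\End_{M_0}(k,l)$, compatibly with base change. Let $Q(K)$ be the endomorphism prop of the base change of $M_*$ to $K\subset\Delta^n$. By Lemma \ref{L:twisted}(3), $Q(\Delta^n)\to Q(K)$ is surjective, and is a quasi-isomorphism for contractible $K$.

A lift over $K$ of the simplex $M_*$ along
\[
\cN_rf\cA_\bullet(R)\to\cN_rf\cE_\bullet(R)
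\]
is a morphism $P\to Q(K)$. So this map is a Kan fibration. For a vertex $M_*$, the same facts show that $\End_{M_*\otimes\Omega_\bullet}$ is a simplicial resolution of $\End_{M_*}$. The fiber over $M_*$ is thus the mapping space from $P$ to $\End_{M_*}$, and it maps by a weak equivalence to each $P\{M_i\}$.

Consequently every simplicial operator in the direction $r$ gives a homotopy cartesian square. For such a map of simplicial spaces, the square formed by the spaces in degree $0$ and the realizations is homotopy cartesian \cite[Proposition 1.6]{Seg}. This is the claim.
\end{proof}

\section{Deformation spaces as Maurer--Cartan spaces}

\subsection{Effective Maurer--Cartan elements}

\begin{defn}
A Maurer--Cartan element of $\g_A\otimes\m_R$ is \emph{effective} if its underlying module $X_\delta$ is cofibrant.
\end{defn}

By Lemma \ref{L:twisted}(1) the effective elements span a union of components $\MC^{\rm eff}_\bullet$. It is a subfunctor, since base change preserves cofibrant modules.

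\begin{thm}\label{T:main}
For every $P$-algebra $A$ there is a natural weak equivalence $\MC_\bullet(\g_A\otimes\m_R)\to\widetilde\Def_A(R)$. It restricts to a weak equivalence
\[
\MC^{\rm eff}_\bullet(\g_A\otimes\m_R)\xrightarrow{\ \sim\ }\Def_A(R).
\]
\end{thm}

\begin{proof}
Let $T_n(A)$ be the set of objects of $\cA_n(R)$ whose reduction equals $A\otimes\Omega_n$. By \S\ref{S:plus} and Lemma \ref{L:twisted}(1) there are natural maps
\[
\MC_\bullet(\g_A\otimes\m)\hookrightarrow T_\bullet(A)\to\widetilde\Def_A(R).
\]
It suffices to prove that both are weak equivalences.

\emph{Step 1: the first map.} The set $T_n(A)$ is the Maurer--Cartan set of $\g_n\otimes\m$, where $\g_n=\Hom_\Sigma(E^+,\End_{X\otimes\Omega_n})[-1]$ is a completion of $\g_A\otimes\Omega_n$. We argue by induction along extensions $R\to R/J$ with $J\m=0$. Each of the two simplicial sets is a principal bundle over a union of components of its analogue for $R/J$. In both cases these are the components on which the obstruction in $H^2(\g_A\otimes J)$ vanishes. The structure groups are $Z^1(\g_A\otimes J\otimes\Omega_\bullet)$ and $Z^1(\g_\bullet\otimes J)$. Their homotopy groups are compatibly identified with $H^{1-i}(\g_A\otimes J)$, which completes the induction.

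\emph{Step 2: the second map for $P=I$.} Here we follow Hinich's method. By Lemma \ref{L:fw} we may replace $f$ by $w$. Let $\Gamma_n$ be the strict fiber of $w\cE_n(R)\to w\cE_n(\K)$ over $X\otimes\Omega_n$. It is the action groupoid of
\[
G_n=1+\Hom^0(X,X\otimes\m\otimes\Omega_n)
\]
on $T_n(X)$. The simplicial group $G_\bullet$ is contractible, because $\Omega_n\to\Omega(\partial\Delta^n)$ is surjective. So $T_\bullet(X)\to\diag\cN\Gamma_\bullet$ is a weak equivalence.

Replace $\Gamma_n$, $w\cE_n(R)$ and $w\cE_n(\K)$ by their full subcategories of constant objects. These are equivalent subcategories, by Lemma \ref{L:twisted}(1) in the case of $\Gamma_n$. We obtain a functor of simplicially enriched categories, together with its strict fiber. The mapping spaces are unions of components of the Kan complexes $Z^0\Hom(M,M'\otimes\Omega_\bullet)$, and the homotopy categories are groupoids. By Lemma \ref{L:twisted}(2) and (3), the functor is a Kan fibration on mapping spaces.

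Equivalences lift as well. Let $g:\overline M\to Y$ be a quasi-isomorphism, and use $H(g)$ to write $Y=H(\overline M)\oplus C$ with $C$ contractible. If $M_{\min}$ is a minimal summand of $M$, then $M\to M_{\min}\oplus(C\otimes R)$ lifts a map homotopic to $g$, and the homotopy lifts.

The functor is therefore a fibration in the sense of \cite{Ber}, between fibrant simplicial categories which model $\infty$-groupoids. Its strict fiber thus computes the homotopy fiber of the map of classifying spaces. Hence $T_\bullet(X)\simeq\widetilde\Def_X(R)$.

\emph{Step 3: the second map in general.} Lifting $P$ against the second map of Lemma \ref{L:twisted}(3) shows that
\[
T_\bullet(A)\to T_\bullet(X)\qquad\text{and}\qquad P\{X_\delta\}\to P\{X\}
\]
are Kan fibrations. The fiber of the first over $X_\delta$ is the fiber of the second over $\varphi$. By Proposition \ref{P:Rezk}, applied to $R$ and to $\K$, this fiber maps by a weak equivalence to the homotopy fiber of $\widetilde\Def_A(R)\to\widetilde\Def_X(R)$ over $X_\delta$. Step 2 concludes the proof.
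\end{proof}

\begin{cor}\label{C:fmp}
The functor $\Omega\Def_A$ is a derived formal group with Lie algebra $\g_A$. Moreover, $\Def_A$ is a formal moduli problem if and only if all Maurer--Cartan elements are effective.
\end{cor}

\begin{proof}
The element $0$ is effective, so $\MC^{\rm eff}_\bullet\subset\MC_\bullet$ is an equivalence on loop spaces. This proves the first claim. Every formal moduli problem satisfies $F(\K\oplus\K[i])\simeq\Omega F(\K\oplus\K[i+1])$. So if $\Def_A$ is one, the inclusion is an equivalence on every $\K\oplus\K[i]$, hence everywhere. The converse is clear.
\end{proof}

Thus, when some element is not effective, no Lie algebra of tame derivations can govern $\Def_A$ either.

\subsection{Comparison with Dwyer--Kan classification spaces}

The classifying presheaf of deformations considered in \cite{GY} is
\[
\Def^{DK}_A(R)=\hofib_A\big(\cN wP\text{-Alg}(\Mod_R^{cof})\to\cN wP\text{-Alg}(\Mod_\K)\big).
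\]

\begin{thm}\label{T:DK}
If $P$ has non-empty outputs or non-empty inputs, then $\Def_A^{DK}$ is naturally equivalent to $\Def_A$.
\end{thm}

\begin{proof}
Suppose that $P$ has non-empty outputs. Let $\cC_n\subset\cA_n(R)$ be the subcategory in which the underlying modules and the morphisms are constant. We show that the natural maps
\[
\cN w\cA_0\longleftarrow\cN f\cA_0\longrightarrow\diag\cN f\cC_\bullet\longrightarrow\widetilde\cM_P(R)
\]
are weak equivalences. The theorem then follows by restricting to cofibrant modules. For the first map this is Lemma \ref{L:fw}.

For the second, the inclusion $c:f\cA_0\to f\cC_n$ has a retraction $\mathrm{ev}$, given by evaluation at a vertex. Let $D:f\cC_n\to\cE_0(R)$ be the diagram of underlying modules. The diagram $D\otimes\Omega_n$ has two $P$-algebra structures, corresponding to the functors $\mathrm{id}$ and $c\circ\mathrm{ev}$. They become equal under the evaluation map
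\[
\End_{D\otimes\Omega_n}(k,l)=\Nat(D^{\otimes k},D^{\otimes l}\otimes\Omega_n)\to\End_D(k,l).
\]
This map is a surjective quasi-isomorphism, so the two structures are homotopic. Lemma \ref{L:path}(2) gives natural transformations $\mathrm{id}\leftarrow W\to c\circ\mathrm{ev}$. The underlying diagram of $W$ is $(D\oplus D\oplus D[-1])\otimes\Omega_n$, so this zigzag lies in $f\cC_n$. Thus $c$ is a weak equivalence on nerves for every $n$.

The third map lies over $\cN f\cE_0(R)\to\widetilde\cM_I(R)$. It is an equivalence on homotopy fibers, since the proof of Proposition \ref{P:Rezk} identifies both with $P\{M\}$. For the bases, Lemma \ref{L:fw} reduces us to the functors $w\cE_0(R)\to w\cE_n(R)$. Restriction of scalars is a homotopy inverse on nerves, because the unit and counit are homotopy equivalences.

If $P$ has non-empty inputs, apply the Appendix to the opposite prop and the opposite dg categories. This replaces trivial fibrations by homotopy equivalences with a graded retraction. The proofs of Proposition \ref{P:Rezk} and Theorem \ref{T:main} hold for this class, with the triangular matrices transposed. So $\Def^{DK}_A$ is again equivalent to $\MC^{\rm eff}_\bullet$.
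\end{proof}

\begin{example}\label{E:strict}
The hypothesis cannot be dropped. Let $P$ be free on degree zero generators $\eta$ and $\varepsilon$ of arities $(0,1)$ and $(1,0)$, and let $A=(\K,1,1)$. Let $R=\K\oplus\K s\oplus\K t$, with $|s|=-1$, $ds=t$ and $\m^2=0$, so that $R\simeq\K$. Strict morphisms of algebras preserve the scalar $\varepsilon\eta\in R^0$. The deformations $(R,1,1+\lambda t)$, $\lambda\in\K$, therefore lie in distinct components of $\Def^{DK}_A(R)$.

So $\Def_A^{DK}$ does not preserve weak equivalences. In particular, the analogue of Proposition \ref{P:Rezk} for strict classification spaces, stated in \cite{GY} for all cofibrant props, needs a restriction such as that of Theorem \ref{T:DK}.
\end{example}

\section{Effectivity and formal moduli problems}

\subsection{Koszul duality}\label{S:Koszul}

For $R\in\Art$, let $L_R$ be the free graded Lie algebra on $\m^*[-1]$, with the differential dual to the differential and product of $\m$. Its enveloping algebra $U=U_R$ is the cobar construction on $R^*$. It is of finite type, with generators in positive degrees. Put
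\[
\Lambda=\Lambda_R=H^*(U)=U(H^*L_R)\cong\mathrm{Ext}_R(\K,\K).
\]

A twisted differential $\delta$ on $X\otimes R$ is the same thing as a dg $U$-module structure on $X$. The complex $\Hom_R(X_\delta,X'_{\delta'})$ computes $\mathbb R\Hom_U(X,X')$ through the standard resolution $U\otimes R^*\otimes X\to X$. Hence $X\mapsto X_\delta$ is an equivalence of triangulated categories
\[
D(U)\simeq H^0\cE_0(R),
\]
which sends $\K$ to $R$. This is a standard form of Koszul duality; see \cite{Pos}.

If $\delta$ underlies a Maurer--Cartan element of $\g_A\otimes\m$, then the action of $H^*(L_R)$ on $H^*(X)$ factors through $H^{\geq1}(\g_A)$. Indeed, such an element is a coalgebra map $R^*\to C^{CE}_*(\g_A)$. Applying Quillen's functor $\mathcal L$ factors $L_R\to\End(X)$ through $\mathcal LC_*^{CE}(\g_A)\simeq\g_A$.

A $\Lambda$-module is \emph{locally finite} if each element generates a finite-dimensional submodule.

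\begin{lem}\label{L:Koszul}
\begin{itemize}
\item[(1)] If $X_\delta$ is cofibrant, then $H^*(X)$ is a locally finite $\Lambda$-module.
\item[(2)] If $\m^\nu=0$, then any composite of $\nu$ morphisms of $D(U)$, each zero on cohomology, is zero.
\end{itemize}
\end{lem}

\begin{proof}
(1) A cofibrant module is homotopy equivalent to a semi-free one, which is the filtered union of its finite cell submodules. So $X$ is isomorphic in $D(U)$ to a filtered union of finite-dimensional dg modules.

(2) Represent the objects by minimal modules in $\cE_0(R)$. Each of the morphisms then vanishes modulo $\m$.
\end{proof}

\subsection{The nilpotence criterion}

A graded $\Lambda$-module is \emph{of type $FP_\infty$} if it has a resolution by finitely generated free modules. If two terms of a short exact sequence are of this type, so is the third. The algebra $\Lambda$ is \emph{of type $FP_\infty$} if the module $\K$ is. This holds in the following cases:
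\begin{itemize}
\item $\m^2=0$, since $\Lambda$ is then free and finitely generated;
\item $R$ is a complete intersection, such as $\K[t]/t^n$, since $\Lambda$ is then Noetherian;
\item $R$ is a Koszul algebra, since $\mathrm{Tor}^\Lambda(\K,\K)$ is then dual to $R$.
\end{itemize}

\begin{prop}\label{P:FP}
Suppose that $\Lambda_R$ is of type $FP_\infty$. Then $X_\delta$ is cofibrant if and only if $H^*(X)$ is locally finite.
\end{prop}

\begin{proof}
Necessity is Lemma \ref{L:Koszul}(1). For the converse, note that finite-dimensional $\Lambda$-modules are of type $FP_\infty$. In particular the left ideals $\Lambda^{\geq n}$ are finitely generated, so locally finite modules are closed under extensions.

Let $Y\in D(U)$ correspond to the cone of a cofibrant resolution of $X_\delta$. This cone is acyclic, so $\Hom_{D(U)}(\K[i],Y)=0$ for all $i$. By Lemma \ref{L:Koszul}(1) and the long exact sequence, $H^*(Y)$ is locally finite. We show that $H^*(Y)=0$. The resolution is then a homotopy equivalence, and $X_\delta$ is cofibrant.

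Let $y\in Y$ be a homogeneous cocycle. Let $M_0$ be a free $U$-module of rank one, and let $g_0:M_0\to Y$ send the generator to $y$. We construct finite cell $U$-modules $M_0\subset M_1\subset\cdots$ and compatible maps $g_i:M_i\to Y$ with two properties: $H^*(M_i)$ is of type $FP_\infty$, and $H^*(M_i)\to H^*(M_{i+1})$ has finite rank.

Suppose $g_i$ is given. The image of $H^*(g_i)$ is finitely generated and locally finite, hence finite-dimensional. So its kernel $K$ is of type $FP_\infty$. Choose an exact sequence $0\to K'\to F\to K\to0$ with $F$ finitely generated and free. Obtain $M_{i+1}$ by attaching cells along cocycles representing these generators of $K$. Then $g_i$ extends to $M_{i+1}$, and the exact sequence
\[
0\to H^*(M_i)/K\to H^*(M_{i+1})\to K'[1]\to0
\]
gives both properties.

Let $\m^\nu=0$. Choose $a$ such that $H^*(M_i)\to H^*(M_{i+1})$ vanishes in degrees $\geq a$ for all $i<\nu$. Since $U$ is non-negatively graded, the elements of degree $\geq n$ in a dg module form a dg submodule. Each map in the sequence
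\[
M_0^{\geq a+\nu}\to M_1^{\geq a+\nu-1}\to\dots\to M_\nu^{\geq a}
\]
is zero on cohomology, so the composite is zero in $D(U)$ by Lemma \ref{L:Koszul}(2). Hence $g_0$ factors in $D(U)$ through $M_0/M_0^{\geq a+\nu}$. This module is a finite extension of shifts of $\K$, so $g_0=0$ and $y$ is a coboundary.
\end{proof}

\begin{thm}\label{T:nil}
For a $P$-algebra $A$, the following are equivalent.
\begin{itemize}
\item[(1)] $A$ satisfies {\rm(N)}.
\item[(2)] All Maurer--Cartan elements of $\g_A\otimes\m_R$ are effective whenever $\Lambda_R$ is of type $FP_\infty$.
\item[(3)] All Maurer--Cartan elements of $\g_A\otimes\m_R$ are effective whenever $\m_R^2=0$.
\end{itemize}
In particular, {\rm(N)} holds if $\Def_A$ is a formal moduli problem.
\end{thm}

\begin{proof}
Assume (1), and let $\Lambda_R$ be of type $FP_\infty$. Then $\Lambda_R$ is finitely generated, and its generators may be taken in $H^*(L_R)$. They act on $H^*(X)$ through classes of $H^{\geq1}(\g_A)$. So $H^*(X)$ is locally finite, and Proposition \ref{P:FP} gives (2). Clearly (2) implies (3).

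Assume (3), and let $\xi_1,\dots,\xi_s\in\g_A$ be cocycles of positive degrees. Let $\m$ have basis $\epsilon_1,\dots,\epsilon_s$, with $|\epsilon_i|=1-|\xi_i|$, zero product and zero differential. Then $\sum\xi_i\otimes\epsilon_i$ is a Maurer--Cartan element. The algebra $\Lambda_R$ is free on $s$ generators, which act on $H^*(X)$ by $\pm[\xi_i]$. By Lemma \ref{L:Koszul}(1) each $x$ generates a finite-dimensional submodule, so long words annihilate $x$ for degree reasons. The last claim follows from Corollary \ref{C:fmp}.
\end{proof}

\subsection{Lacunary complexes}

\begin{thm}\label{T:gap}
Let $X$ be a complex.
\begin{itemize}
\item[(1)] If $X$ is lacunary, then for every $P$ and every $P$-algebra $A=(X,\varphi)$ we have $\Def_A(R)\simeq\MC_\bullet(\g_A\otimes\m_R)$, naturally in $R$.
\item[(2)] If $X$ is not lacunary, then for every augmented $P$ the deformation functor of the trivial structure on $X$ is not a formal moduli problem.
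\end{itemize}
\end{thm}

\begin{proof}
(1) By Theorem \ref{T:main} and Lemma \ref{L:twisted}(2), it suffices to show that every minimal module $M=(H\otimes R,d+\delta)$ with $H=H^*(X)$ is cofibrant. Choose $N$ such that $R$ lies in degrees $>-N$. Then
\[
\delta(H^i)\subset(H^{i+1}\oplus\dots\oplus H^{i+N})\otimes\m.
\]
Choose $a_1<a_2<\cdots$ such that $H$ vanishes in each interval $(a_j,a_j+N]$, and put $a_0=-\infty$. Then $M$ is the direct sum of the dg submodules $H^{(a_{j-1},a_j]}\otimes R$. Each of them is semi-free: attach the generators in decreasing order of degree.

(2) There are an integer $N$ and nonzero classes $x_r\in H^{i_r}(X)$, $r\geq0$, with $1\leq i_{r+1}-i_r\leq N$. For $1\leq j\leq N$, choose a closed endomorphism $\theta_j$ of $X$ of degree $j$ which sends $x_r$ to $x_{r+1}$ whenever $i_{r+1}-i_r=j$. Since $E$ acts by zero, $(\theta_j,0)$ is a cocycle of $\g_A$. Words of every length in the $\theta_j$ act nontrivially on $x_0$. So (N) fails, and Theorem \ref{T:nil} applies.
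\end{proof}

Since $I$ is augmented, this proves Theorem \ref{T:introgap}.

\subsection{Fields of arbitrary characteristic}\label{S:charp}

In this subsection $\K$ is any field, and we work with $\infty$-categories of modules over Artinian $E_\infty$-algebras, as in \cite{Lur1}. Let $\mathcal P$ be a presentably symmetric monoidal $\K$-linear stable $\infty$-category, generated under colimits and shifts by the tensor powers of an object $x$. The derived category of a dg prop is an example. An \emph{algebra over $R$} is a $\K$-linear, colimit-preserving, symmetric monoidal functor $\mathcal P\to\Mod_R$. For an algebra $A$ over $\K$, put
\[
\Def^\infty_A(R)=\hofib_A\big(\mathrm{Map}(\mathcal P,\Mod_R)\to\mathrm{Map}(\mathcal P,\Mod_\K)\big).
\]

\begin{lem}\label{L:trunc}
Let $R$ have cohomology in degrees $[-r,0]$. Let $M\in\Mod_R$ and $X=\K\otimes_RM$. If $H^i(X)=0$ for $a<i\leq a+r+1$, then $\K\otimes_R\tau^{\leq a}M\to\tau^{\leq a}X$ is an equivalence.
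\end{lem}

\begin{proof}
Put $M''=\tau^{>a}M$. We show that $H^i(N\otimes_RM'')=0$ for all $i\leq a+1$ and all $N$ with finite-dimensional cohomology in degrees $[-r,0]$.

Such an $N$ is a finite extension of modules $\K[t]$ with $0\leq t\leq r$, so $H^{a+1}(N\otimes_RM)=0$. As $N\otimes_R\tau^{\leq a}M$ lies in degrees $\leq a$, the case $i=a+1$ follows. For $i\leq a$, choose a fiber sequence $N'\to R^s\to N$ whose second map is surjective on $H^0$. Then $N'$ is of the same kind as $N$, and $H^i(N\otimes_RM'')$ injects into $H^{i+1}(N'\otimes_RM'')$. Descending induction proves the claim.

Taking $N=\K$, we see that $\K\otimes_RM''$ lies in degrees $>a$. Since $\K\otimes_R\tau^{\leq a}M$ lies in degrees $\leq a$, the lemma follows.
\end{proof}

\begin{thm}\label{T:charp}
If $X=A(x)$ is lacunary, then $\Def^\infty_A$ is a formal moduli problem.
\end{thm}

\begin{proof}
Let $R=R_0\times_{R_{01}}R_1$ be a pullback along maps surjective on $H^0$. By \cite[Theorem 16.2.0.2]{Lur2}, the functor
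\[
\Psi:\Mod_R\to\mathcal D:=\Mod_{R_0}\times_{\Mod_{R_{01}}}\Mod_{R_1}
\]
is fully faithful and is an equivalence on connective objects. Its essential image is closed under colimits, shifts and tensor products. It suffices to show that this image contains every $M=(M_0,M_1,M_{01})$ with reduction $X$. For then every functor $\mathcal P\to\mathcal D$ lying over $A$ factors through $\Psi$, uniquely up to contractible choice.

Choose $r$ such that $R_0$, $R_1$ and $R_{01}$ have cohomology in degrees $[-r,0]$, and let $a$ be as in Lemma \ref{L:trunc}. By that lemma, the maps
\[
R_{01}\otimes_{R_i}\tau^{\leq a}M_i\to\tau^{\leq a}M_{01}
\]
become equivalences after applying the conservative functor $\K\otimes_{R_{01}}-$. So the truncations form an object of $\mathcal D$. It is connective up to a shift, hence in the image of $\Psi$. Since $X$ is lacunary, $a$ can be arbitrarily large, and $M$ is the colimit of these objects.
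\end{proof}

By the theorem of Brantner and Mathew \cite{BM}, $\Def^\infty_A$ is then governed by a spectral partition Lie algebra.

\section{Examples}

\subsection{Bialgebras and commutative algebras}

For a dg bialgebra $B$ without unit and counit, $\g_B$ is the Gerstenhaber--Schack complex in the form used in \cite{Mer,GY}. By Theorems \ref{T:DK} and \ref{T:gap}, its Maurer--Cartan space is the entire classifying space of deformations of $B$ as soon as $H^*(B)$ is bounded above, or merely lacunary.

Now let $A$ be a graded commutative algebra with zero differential, viewed as an algebra over a cellular resolution of the commutative or the associative operad. Suppose that $z\in A$ has positive degree and is not nilpotent. Then $\theta(a)=|a|\,za$ is a derivation of positive degree, so it defines a cocycle of $\g_A$. We have $\theta^n(z)=n!\,|z|^nz^{n+1}\neq0$, so (N) fails. If $A$ is finitely generated and has no such $z$, it is bounded above. Therefore, \emph{for finitely generated $A$, the functor $\Def_A$ is a formal moduli problem if and only if $A$ is bounded above}. For instance, it is not one for $H^*(\mathbb{CP}^\infty;\K)$.

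\subsection{A failure which is invisible at first order}

Theorem \ref{T:nil} suggests that (N) might characterize the algebras for which $\Def_A$ is a formal moduli problem. This is false, already for modules over a dg algebra.

\begin{thm}\label{T:counter}
There are a cellular prop $P$ generated in arity $(1,1)$, a $P$-algebra $A$ satisfying {\rm(N)}, and $R\in\Art$ of dimension $13$ with $\m_R^3=0$, such that $\g_A\otimes\m_R$ has a non-effective Maurer--Cartan element.
\end{thm}

\begin{proof}
\emph{Step 1: the base.} Let $L$ be the free graded Lie algebra on cocycles $a_1,a_2,b_1,b_2,w_0$ of degree $2$ and elements $c_{ij}$ $(i,j=1,2)$, $w_1,w_2,w_3$ of degree $3$, with
\[
dc_{ij}=[a_i,b_j],\quad dw_1=[a_2,w_0],\quad dw_2=[b_2,w_0],\quad dw_3=[a_1-b_1,w_0].
\]
The differential is quadratic, so $L=L_R$ for an algebra $R$ of dimension $13$ with $\m^3=0$. The $a_i,b_j,c_{ij}$ generate $L_S$, where $S$ is the tensor square of the trivial extension $\K\oplus\K[1]^2$. By the K\"unneth formula,
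\[
\Lambda_S=\K\langle a_1,a_2\rangle\otimes\K\langle b_1,b_2\rangle.
\]
Let $W\subset L$ be the part which is linear in the $w_i$. It is a dg $U_S$-module, free on $w_0,\dots,w_3$ as a graded module. By Lazard elimination, $L=L_S\ltimes\mathbb L(W)$, where $\mathbb L$ denotes the free Lie algebra. Hence $\Lambda_R$ is generated by $H^*(L_S)$ and $H^*(W)$.

We claim that $H^*(W)$ is not finitely generated over $\Lambda_S$. Up to shifts, it surjects onto the kernel $K$ of
\[
\Lambda_S^3\to\Lambda_S,\qquad(x,y,z)\mapsto xa_2+yb_2+z(a_1-b_1).
\]
In the cokernel $C$ we have $a_1^i\cdot1=b_1^i\cdot1$, and this element is killed by $a_2$ and $b_2$. So $C=\K[t]$, with $a_1,b_1$ acting by $t$ and $a_2,b_2$ by zero. Compute $\mathrm{Tor}_2^{\Lambda_S}(\K,C)$ with the tensor product of the two length one resolutions of $\K$. It contains $a_2\otimes b_2\otimes C$, which is infinite-dimensional. It also embeds in $\K\otimes_{\Lambda_S}K$, and the claim follows.

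\emph{Step 2: a module.} For each $n\geq1$ there is a map $q_n:W\to Z_n$ to a finite-dimensional dg $U_S$-module such that $H^*(q_n)$ is nonzero but vanishes in degrees $\leq n$. Indeed, attach finitely many cells to $W$ to kill $H^{\leq n}(W)$. By Step 1 some class of $H^*(W)$ survives, say in degree $t$. Now divide by the elements of degree $>t$.

Put $X_0=\K$, $X_n=Z_n\otimes X_{n-1}$ and $X=\bigoplus_nX_n$, with $L_S$ acting diagonally. Let $w\in W$ act by
\[
X_{n-1}\to X_n,\qquad x\mapsto q_n(w)\otimes x.
\]
This is an $L_S$-equivariant chain map $W\to\End(X)$, so $X$ is a dg $L$-module. It has two properties.
\begin{itemize}
\item[(a)] $H^*(X)$ is not locally finite over $\Lambda_R$. Choose $v_n\in H^*(W)$ with $q_n(v_n)\neq0$. Then $v_n\cdots v_1\cdot1$ is a nonzero element of $H^*(X_n)$ for all $n$.
\item[(b)] Every finitely generated subalgebra of $\Lambda_R$ acts locally finitely on $H^*(X)$. Such a subalgebra lies in the one generated by $H^*(L_S)$ and some $H^{\leq j}(W)$. The latter preserves the finite-dimensional space $\bigoplus_{i\leq n}H^*(X_i)$ for every $n\geq j$.
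\end{itemize}

\emph{Step 3: the algebra.} Write $U=U_R$ and $\Lambda=\Lambda_R$. Let $U^*$ be the left module dual to the right module $U$, and put $Y=U^*\oplus X$. The module $\Lambda^*$ is locally finite, so $H^*(Y)=\Lambda^*\oplus H^*(X)$ satisfies (a) and (b).

Let $B$ be the dg algebra of $U$-linear endomorphisms of $Y$. Let $P$ be the prop generated by a cellular resolution of the dg algebra $B$, and let $A=(Y,\varphi)$ be the resulting $P$-algebra. The $U$-action gives a twisted differential $\delta$ which commutes with $B$. So $(\delta,0)$ is a Maurer--Cartan element of $\g_A\otimes\m$. By (a) and Lemma \ref{L:Koszul}(1), it is not effective.

It remains to check (N). Let $\psi$ be a homogeneous cocycle of $\g_A$, and let $T$ be the operator induced by $\psi(u)$ on $H^*(Y)$. The derivation $\varphi^+_\psi$ is a chain map, and $\partial^+p=-[u,p]$ for a cocycle $p\in P$. Hence $[\psi(u),\varphi(p)]$ is a coboundary. So $T$ commutes with $H^*(B)$ in the graded sense.

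We have $\Hom_U(Y,U^*)=Y^*$ and $\Hom_\Lambda(H^*Y,\Lambda^*)=(H^*Y)^*$. So every $\Lambda$-linear map $H^*(Y)\to\Lambda^*\subset H^*(Y)$ is induced by an element of $H^*(B)$. It follows that $T$ preserves $\Lambda^*$ and commutes with all its $\Lambda$-linear endomorphisms. Since $\Lambda$ is of finite type, dualizing shows that $T$ acts on $\Lambda^*$ as an element $h\in\Lambda$ of the same degree. The $\Lambda$-linear maps to $\Lambda^*$ separate the points of $H^*(Y)$, so $T=h$ on all of $H^*(Y)$. Condition (N) now follows from (b).
\end{proof}

\section{Concluding remarks and perspectives}

Theorem \ref{T:main} describes the deformation space of every algebra, and Theorem \ref{T:gap} is optimal among statements whose hypothesis involves only the underlying complex. Two questions are left open.

First, for an individual algebra over an arbitrary base, our exact criterion is the cofibrancy of $X_\delta$. We have turned it into a cohomological one only when $\Lambda_R$ is of type $FP_\infty$. Theorem \ref{T:counter} shows that (N) is too weak in general. We do not know whether local finiteness of $H^*(X)$ over all of $\Lambda_R$ always implies that $X_\delta$ is cofibrant.

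Second, in positive characteristic we give no explicit model for the partition Lie algebra provided by Theorem \ref{T:charp}.

\section{Appendix: diagrams of algebras over a prop}

Here $\cE$ is a symmetric monoidal dg category with finite sums, shifts and cones, and \emph{$P$ has non-empty outputs}. This includes $P=I$. In lifting problems we may then ignore the arities $(k,0)$.

For a small category $J$, the $J$-diagrams in $\cE$ and the complexes $\Nat$ of strict natural transformations form a dg category of the same kind. The $P$-algebras in it are the $J$-diagrams of $P$-algebras. So the next lemma, a version of the functorial path objects of \cite{Yal1}, applies to diagrams.

For a closed degree zero map $j:M\to M'$, let $W=M\oplus M'\oplus M'[-1]$ be its mapping path object. It comes with maps $s:M\to W$, $p:W\to M$ and $q:W\to M'$ such that $ps=1$ and $qs=j$.

\begin{lem}\label{L:path}
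\begin{itemize}
\item[(1)] If $j$ is a morphism of $P$-algebras, then $W$ has a $P$-algebra structure for which $p$ and $q$ are morphisms.
\item[(2)] Let $j=1_M$, and let $\phi_0,\phi_1:P\to\End_M$ be homotopic. Then $W$ has a $P$-algebra structure for which $p:W\to(M,\phi_0)$ and $q:W\to(M,\phi_1)$ are morphisms.
\end{itemize}
\end{lem}

\begin{proof}
For $l\geq1$, the map $(p^{\otimes l},q^{\otimes l}):W^{\otimes l}\to M^{\otimes l}\oplus M'^{\otimes l}$ has a graded section.

(1) Let $Q$ be the endomorphism prop of the diagram formed by $s,p,q$. A lift to $Q$ of $(\alpha,\beta)\in\End_j(k,l)$ is a map $\omega:W^{\otimes k}\to W^{\otimes l}$ with
\[
\omega s^{\otimes k}=s^{\otimes l}\alpha,\qquad(p^{\otimes l},q^{\otimes l})\,\omega=(\alpha p^{\otimes k},\beta q^{\otimes k}).
\]
We have $W^{\otimes k}=s^{\otimes k}(M^{\otimes k})\oplus C$ with $C$ contractible. On the first summand, the first equation defines $\omega$ and implies the second. On $C$, the graded section solves the second equation. The kernel of $Q(k,l)\to\End_j(k,l)$ is the kernel of
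\[
\Hom(C,W^{\otimes l})\to\Hom(C,M^{\otimes l}\oplus M'^{\otimes l}),
\]
a surjection between acyclic complexes. So $Q\to\End_j$ is a surjective quasi-isomorphism for $l\geq1$, and $P\to\End_j$ lifts.

(2) Let $Q'$ be the endomorphism prop of the diagram formed by $p,q$, and put $T=\End_M\times\End_M$. The map $Q'\to T$ is surjective for $l\geq1$. Hence $Q'\otimes\Omega_1\to Q'\times_T(T\otimes\Omega_1)$, formed using evaluation at $0$, is a surjective quasi-isomorphism for $l\geq1$. By (1), the pair $(\phi_0,\phi_0)$ lifts to $Q'$. Lift a homotopy from $(\phi_0,\phi_0)$ to $(\phi_0,\phi_1)$ and evaluate at $1$.
\end{proof}

The last lemma uses a resolution over the barycentric subdivision, in the spirit of the frames of \cite{Szu}.

\begin{lem}\label{L:fw}
Let $\cA$ be the category of $P$-algebras in $\cE$. The inclusion $\iota:f\cA\to w\cA$ is a weak equivalence on nerves.
\end{lem}

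\begin{proof}
For a category $J$, let $\sd J$ have as objects the functors $\sigma:[r]\to J$, with one morphism $\sigma\to\sigma|_T$ for each non-empty subset $T\subset[r]$. The first vertex functor $\pi:\sd J\to J$, $\sigma\mapsto\sigma(0)$, is natural in $J$. It is a weak equivalence on nerves, since $\cN\sd J$ is the subdivision of the fat realization of $\cN J$.

Take $J=w\cA$ and define a diagram $Z:\sd J\to\cE$ by
\[
Z(\sigma)=\bigoplus_{\emptyset\neq S\subset[r]}\sigma(\max S)[1-|S|],
\]
with the \v Cech differential of the homotopy limit of $\sigma$. The transition maps project onto the summands with $S\subset T$. There is a natural diagonal map $j:\pi\to Z$. Objectwise it is split by the projection to the summand $S=\{0\}$. The kernel of this projection is contractible: pairing $S$ with $S\cup\{0\}$ filters it by cones of identities. So $j$ is objectwise a split injective homotopy equivalence, and the transition maps of $Z$ are trivial fibrations.

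We claim that for $l\geq1$ the restriction
\[
j^*:\Nat(Z^{\otimes k},Z^{\otimes l})\to\Nat(\pi^{\otimes k},Z^{\otimes l})
\]
is a surjective quasi-isomorphism. The summands of $Z(\sigma)^{\otimes l}$ are indexed by tuples $(S_1,\dots,S_l)$. Those with $\bigcup S_i=[r]$ form a dg subobject $K(\sigma)$. Grouping the summands by $T=\bigcup S_i$ gives $Z(\sigma)^{\otimes l}=\bigoplus_{T\neq\emptyset}K(\sigma|_T)$ as graded objects. Hence, for every diagram $Y$,
\[
\Nat(Y,Z^{\otimes l})\cong\prod_\sigma\Hom(Y(\sigma),K(\sigma))
\]
as graded spaces. Filtering by the dimension of $\sigma$ gives a complete filtration by subcomplexes. Its graded pieces are products of the complexes $\Hom(Y(\sigma),K(\sigma))$. On each of these $j^*$ is a surjective quasi-isomorphism, which proves the claim.

The map $\End_j\to\End_\pi$ is aritywise a base change of $j^*$, so the tautological structure $P\to\End_\pi$ lifts. This makes $Z$ a functor $\sd(w\cA)\to f\cA$, with a natural transformation $j:\pi\to\iota Z$. Thus $\iota Z$ is a weak equivalence on nerves.

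Now restrict $j$ to $\sd(f\cA)$ and apply Lemma \ref{L:path}(1). We get natural transformations $\pi\leftarrow W\to Z\circ\sd(\iota)$. Their components are trivial fibrations, and so are the transition maps of $W=\pi\oplus Z\oplus Z[-1]$. So the zigzag lies in $f\cA$, and $Z\circ\sd(\iota)$ is a weak equivalence on nerves. It follows that $Z$, and then $\iota$, are weak equivalences on nerves.
\end{proof}

\end{document}
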